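# A short proof that minor-closed properties are testable with polynomially many queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Seshadhri and Stolman proved that every minor-closed property of graphs of maximum degree $d$ can be tested with $d\cdot\mathrm{poly}(1/\varepsilon)$ queries. We give a short, elementary proof with a simpler tester. The tester samples endpoints of random walks from a random vertex, checks that one more walk ends at a vertex already sampled, and looks for a forbidden minor in the sample. The local-partitioning machinery of the original proof is replaced by one application of Cauchy–Schwarz and one random ordering.

## 1. Introduction

We use the bounded-degree model of Goldreich and Ron [GR]. The input is a graph $G=(V,E)$ with $V=[n]$ and maximum degree at most $d$. A query $(v,i)$ returns the $i$th neighbor of $v$, or reports that there is none. The graph is *$\varepsilon$-far* from a property if it cannot be given the property by changing at most $\varepsilon dn$ edges. A *tester* accepts graphs that have the property and rejects graphs that are $\varepsilon$-far from it, each with probability at least $2/3$. Throughout, $0<\varepsilon\le 1/2$.

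**Theorem 1.** *Let $H$ be a graph with $1\le |V(H)|\le r$. Then $H$-minor-freeness can be tested with $O(d(r/\varepsilon)^{30})$ queries, where the implied constant is absolute, and in time $O_H(d(r/\varepsilon)^{60})$.*

**Corollary 2.** *Every minor-closed property can be tested in $d\cdot\mathrm{poly}(1/\varepsilon)$ queries and time, with an exponent independent of the property.*

These statements contain the main results of Kumar, Seshadhri and Stolman [KSS19, Theorems 1.1 and 1.2]. Their bounds are $d(r/\varepsilon)^c$ queries and, for fixed $H$, $d^2(r/\varepsilon)^{2c}$ time, with $c$ an absolute constant. In both papers the running time carries the $H$-dependent constant of the same exact minor test. We do not assume that $H$ is connected.

### Previous work

Benjamini, Schramm and Shapira [BSS] proved that minor-closed properties are testable with a number of queries independent of $n$, though triply exponential in $1/\varepsilon$. Hassidim, Kelner, Nguyen and Onak [HKNO] introduced partition oracles and obtained a singly exponential bound. Levi and Ron [LR] made it quasipolynomial.

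The first polynomial bound is that of [KSS19], and its proof is the simplest previous one that I know. It defines and estimates "clipped" $\ell_2$-norms of walk distributions. It then builds a partition one piece at a time. Each step projects the Markov chain onto the remaining vertices, compares the two chains using a return-time formula, and finds a sparse cut by the Lovász–Simonovits method.

A second route is the more involved polynomial partition oracle of [KSS21], whose random seed was recently shortened by Kumar, Lahiri and Seshadhri [KLS]. Levi and Shoshan [LS] gave a simpler "covering" oracle, but its analysis uses the decomposition theorem of [KSS19].

### What is new

The contributions are the tester and its soundness proof. The key statement, Lemma 4, holds in every graph and produces the whole partition in one step. There are no clipped norms, projected chains, Lovász–Simonovits curves or Chernoff bounds.

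The exponents also improve. For planarity we obtain $\widetilde O(d\varepsilon^{-10}+\varepsilon^{-12})$ queries (Section 6). The parameters in the arXiv version of [KSS19], which its authors did not try to optimize, give exponent $1060$.

### Borrowed ideas

The overall plan comes from [KSS19]: separators trap random walks, and trapped walks can be used to search for minors. Section 3 adapts their trapping argument. The quantity our tester probes is Good's missing mass [Goo].

Lemma 3 uses a logarithmic test function, as in Moser [Mos]. It is a relative of the entropy bounds on total variation distance in [EK, BDKY] and of the PageRank analysis in [AC]. Fei and Rubinfeld [FR] recently used entropy in place of $\ell_2$-norms for testing bipartiteness.

Lemma 4 uses the correlated sampling of Broder [Bro] and Kleinberg and Tardos [KT]. Hutchcroft and Lopez [HL] previously partitioned graphs by coupling random walks in this manner. Both lemmas are proved here from scratch.

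### Results used without proof

We use three classical theorems. Each is also used in [KSS19], the first in its iterated form.

* **Separators [AST].** Every $K_r$-minor-free graph on $a$ vertices has a set of at most $r^{3/2}\sqrt a$ vertices whose removal leaves components with at most $2a/3$ vertices each.
* **Exact minor testing [KKR].** Whether an $a$-vertex graph has an $H$-minor can be decided in time $O_H(a^2)$. This is needed only for the running time.
* **The graph minor theorem [RS].** Every minor-closed property is characterized by finitely many forbidden minors. This is needed only for Corollary 2.

## 2. The tester

Set
$$q=\lceil 12r/\varepsilon\rceil,\qquad \ell=q^3,\qquad m=q^{14}.$$

A *step* from $v$ picks $i\in[d]$ uniformly and moves to the $i$th neighbor of $v$, staying at $v$ if there is none. Its transition matrix $M$ is symmetric. A *walk* picks $t\in\{0,\dots,\ell-1\}$ uniformly and takes $t$ steps. So a walk from $s$ ends at $v$ with probability
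$$p_s(v)=\frac1\ell\sum_{t=0}^{\ell-1}M^t(s,v).$$
Write $p_s(A)=\sum_{v\in A}p_s(v)$. Since $M$ is symmetric, a step preserves the uniform distribution, and
$$\sum_{v} p_s(v)=1\quad\text{for all }s,\qquad \sum_{s} p_s(v)=1\quad\text{for all }v. \tag{1}$$

> **Trial.** Pick $s\in V$ uniformly and run $m+1$ independent walks from $s$. The *sample* $B$ is the set of endpoints of the first $m$ walks. The trial *misses* if the last walk ends outside $B$.
>
> **Tester.** If $n\le 3q^2m^2$, read all of $G$ and answer exactly. Otherwise run $q$ independent trials, and let $U$ be the union of their samples. Reject if some trial misses or if $G[U]$ has an $H$-minor. Otherwise accept.

Reading a small graph takes at most $3dq^{30}$ queries. For a large graph, the walks take at most $q(m+1)\ell\le 2q^{18}$ queries, and reading $G[U]$ takes at most $dqm=dq^{15}$. Apart from near-linear bookkeeping, the only computation is one exact minor test on at most $3q^{30}$ vertices. This gives the complexity bounds in Theorem 1. It remains to prove correctness when $n>3q^2m^2$.

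## 3. Minor-free graphs are accepted

Let $G$ be $H$-minor-free, and hence $K_r$-minor-free. The tester can reject only through a miss.

For every $k\ge1$ there is a set $X$ of at most $6r^{3/2}n/\sqrt k$ vertices such that all components of $G-X$ have at most $k$ vertices. To see this standard fact, repeatedly remove a separator from any component $C$ with $|C|>k$, and charge $r^{3/2}/\sqrt{|C|}$ to each vertex of $C$. The successive components that charge a given vertex are all larger than $k$, and each is at most $2/3$ the size of the previous one. So each vertex is charged at most
$$r^{3/2}k^{-1/2}\sum_{i\ge0}(2/3)^{i/2}\le 6r^{3/2}/\sqrt k.$$

The last walk of a trial occupies at most $\ell$ positions, each uniformly distributed on $V$. It therefore meets $X$ with probability at most $\ell|X|/n$. If it avoids $X$, it ends in the component $C$ of $G-X$ that contains $s$. Given $s\notin X$, the probability that it ends in $C\setminus B$ is
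$$\sum_{v\in C}p_s(v)\,(1-p_s(v))^m\le \frac km,$$
because $x(1-x)^m\le xe^{-mx}\le 1/m$ on $[0,1]$. Hence
$$\Pr[\text{a trial misses}]\le \frac{6\ell r^{3/2}}{\sqrt k}+\frac km. \tag{2}$$

Take $k=q^{12}$ and sum over the $q$ trials. Since $q\ge12r$, the tester rejects with probability at most $6r^{3/2}/q^2+1/q\le 1/8$.

## 4. A partition lemma for all graphs

In this section $G$ is any graph of maximum degree at most $d$, and $\ell,m$ may be any positive integers. Let $D(B)$ be the set of edges with at least one end in $B$, and put
$$\gamma=\sqrt{3\ln(m+1)/\ell}.$$
The proof works because $\gamma$ depends only logarithmically on $m$. We can take $m$ to be a large power of $\ell$, as (2) requires, and still have $\gamma$ small.

**Lemma 3.** *For every vertex $s$ and every set $B$ of at most $m$ vertices,*
$$\sum_{uv\in D(B)}|p_s(u)-p_s(v)|\le\gamma d.$$

*Proof.* Let $g=1+mp_s$, so that $1\le g\le m+1$. Viewing $p_s$ as a row vector, the difference $p_s-p_sM$ telescopes. Thus, for every $v$,
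$$\sum_{u\sim v}\bigl(g(v)-g(u)\bigr)=dm\,(p_s-p_sM)(v)=\frac{dm}{\ell}\,(I-M^\ell)(s,v)\le\frac{dm}{\ell}\,\mathbf 1_{v=s}.$$
Multiply by $\ln g(v)\ge0$ and sum over $v$:
$$\sum_{uv\in E}\bigl(g(u)-g(v)\bigr)\bigl(\ln g(u)-\ln g(v)\bigr)\le\frac{dm}{\ell}\ln(m+1).$$
For $a\ge b>0$ we have $\ln a-\ln b\ge (a-b)/a\ge(a-b)/(a+b)$. Therefore
$$\sum_{uv\in E}\frac{(g(u)-g(v))^2}{g(u)+g(v)}\le\frac{dm}{\ell}\ln(m+1).$$
Also, since $|D(B)|\le dm$,
$$\sum_{uv\in D(B)}\bigl(g(u)+g(v)\bigr)\le 2|D(B)|+dm\sum_v p_s(v)\le3dm.$$
By Cauchy–Schwarz, the last two inequalities give $\sum_{uv\in D(B)}|g(u)-g(v)|\le\gamma dm$. Divide by $m$. ∎

**Lemma 4.** *For each $s\in V$, let $B_s$ be any set of at most $m$ vertices, possibly empty. One can delete at most*
$$d\sum_{s\in V}p_s(V\setminus B_s)+\gamma dn$$
*edges of $G$ so that every remaining component is a single vertex or lies inside some $B_s$.*

*Proof.* Choose a positive integer $N$ such that all the rational numbers $Np_s(v)$ are integers. Call the elements of $V\times[N]$ *tickets*, and say that $v$ *holds* the tickets in
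$$A_v=\{(s,j): s\in V,\ 1\le j\le Np_s(v)\}.$$
By (1), $|A_v|=N$. Order all tickets uniformly at random, and let $c(v)$ be the first coordinate of the earliest ticket in $A_v$. Then $\Pr[c(v)=s]=p_s(v)$. We delete edges in two rounds.

*Round 1: delete all edges at each vertex $v$ with $v\notin B_{c(v)}$.* The expected number of such vertices is $\sum_s p_s(V\setminus B_s)$, and each has at most $d$ edges.

*Round 2: delete each remaining edge $uv$ with $c(u)\ne c(v)$.* Suppose $uv$ is deleted in this round, and let $(s,j)$ be the earliest ticket in $A_u\cup A_v$. Only one of $u,v$ holds it, since otherwise $c(u)=c(v)=s$. Say $u$ does, so $c(u)=s$. Since $uv$ survived Round 1, we have $u\in B_s$, and so $uv\in D(B_s)$.

For a given edge $uv$ and a given $s$, exactly $N|p_s(u)-p_s(v)|$ tickets $(s,j)$ are held by just one of $u,v$. Each of them is the earliest in $A_u\cup A_v$ with probability at most $1/N$. By Lemma 3, the expected number of edges deleted in Round 2 is therefore at most
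$$\sum_{s\in V}\ \sum_{uv\in D(B_s)}|p_s(u)-p_s(v)|\le\gamma dn.$$

Fix an ordering for which the total number of deletions is at most its expectation. On each remaining component with an edge, $c$ has a constant value $s$ by Round 2. That component lies in $B_s$ by Round 1. ∎

## 5. Far graphs are rejected

Let $G$ be $\varepsilon$-far from $H$-minor-free. Our parameters give $\gamma\le\varepsilon/2$, because
$$\gamma^2\le \frac{45\ln q}{q^3}\le\frac{36}{q^2}\le\frac{\varepsilon^2}4.$$
For a component $F$ of $H$, say that a trial *succeeds for $F$* if it misses or if $G[B]$ has an $F$-minor.

**Claim 5.** *A trial succeeds for $F$ with probability at least $\varepsilon/2$.*

*Proof.* If $F$ is a single vertex, every trial succeeds. So assume that $F$ has an edge. For every $s\in V$, draw the sample of a trial started at $s$. Let $B_s$ be this sample if it induces an $F$-minor-free graph, and let $B_s=\emptyset$ otherwise. Given the start $s$ and its sample, the trial succeeds with probability exactly $p_s(V\setminus B_s)$.

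Apply Lemma 4 to these sets. Every component of the resulting graph is $F$-minor-free. Since $F$ is connected, the whole resulting graph is $F$-minor-free, and hence $H$-minor-free. More than $\varepsilon dn$ edges must therefore have been deleted. So, whatever samples were drawn,
$$\frac1n\sum_{s\in V}p_s(V\setminus B_s)>\varepsilon-\gamma\ge\frac\varepsilon2.$$
The expectation of the left side is the probability that a trial succeeds. ∎

If $H$ is connected, one success makes the tester reject. This happens with probability at least $1-(1-\varepsilon/2)^q>2/3$.

In general, let $F_1,\dots,F_h$ be the components of $H$, where $h\le r$. In an unending sequence of trials, wait for a success for $F_1$, then for a later success for $F_2$, and so on. By Claim 5, the expected total wait is at most $2r/\varepsilon\le q/6$. By Markov's inequality, the wait exceeds $q$ with probability at most $1/6$.

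Two endpoints from different trials are independent and uniform on $V$. So the first $q$ samples are pairwise disjoint, except with probability at most $\binom q2m^2/n\le1/6$.

With probability at least $2/3$, neither failure occurs. Then either some trial misses, or $G[U]$ has minors $F_1,\dots,F_h$ on disjoint vertex sets, which together form an $H$-minor. In both cases the tester rejects. This proves Theorem 1. ∎

## 6. Consequences

**Proof of Corollary 2.** We may assume the property is nontrivial. Let $H_1,\dots,H_b$ be its forbidden minors, and let $r=\max_i|V(H_i)|$. Run the tester with $\varepsilon/b$ in place of $\varepsilon$, searching for all of $H_1,\dots,H_b$.

A graph with the property is accepted with probability at least $2/3$, by Section 3. A graph that is $\varepsilon$-far from the property is $(\varepsilon/b)$-far from $H_i$-minor-free for some $i$. Otherwise each $H_i$ could be eliminated by deleting at most $\varepsilon dn/b$ edges (adding edges never helps), and deleting all these edges would give the property. Section 5 now applies to that $H_i$. ∎

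**Better exponents for connected minors.** If $H$ is connected, the samples need not be disjoint. The tester can then omit the special treatment of small graphs, and $q=\lceil12/\varepsilon\rceil$ trials suffice.

Set $\ell=\lceil12\varepsilon^{-2}\ln(m+1)\rceil$, so that $\gamma\le\varepsilon/2$ and Claim 5 holds. Taking $k=m^{2/3}$ in (2) shows that an $H$-minor-free graph is rejected with probability at most $7q\ell r^{3/2}m^{-1/3}$. This is at most $1/3$ for
$$m=\bigl\lceil K\,r^{9/2}\varepsilon^{-9}\ln^3(r/\varepsilon)\bigr\rceil,$$
where $K$ is a sufficiently large absolute constant. The number of queries is
$$O\bigl(qm(d+\ell)\bigr)=\widetilde O\bigl(r^{9/2}(d\varepsilon^{-10}+\varepsilon^{-12})\bigr),$$
where $\widetilde O$ hides powers of $\log(r/\varepsilon)$. Searching for both $K_5$ and $K_{3,3}$, as in Corollary 2, tests planarity with $\widetilde O(d\varepsilon^{-10}+\varepsilon^{-12})$ queries.
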